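# Efficient and adaptive Bayesian survival analysis without smoothness assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a joint Bernstein–von Mises (BvM) theorem for the regression parameter and the cumulative baseline hazard in a class of models that includes the Cox, proportional odds, transformation and shared gamma frailty models. The true log-hazard need only be bounded and measurable. We show that every fixed prior on bounded log-hazards satisfies this theorem once it is perturbed by data-independent noise of size $n^{-1/2}$, up to logarithms. We also give a change-point prior whose posterior satisfies the theorem and, at the same time, adapts to unknown smoothness at the exact minimax supremum-norm rate.

## 1. Introduction

In Bayesian survival analysis one wants a single posterior that estimates the hazard optimally without knowing its smoothness, and whose credible sets for regression coefficients and survival curves are efficient confidence sets.

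### Previous results

*The Cox model.* Kim (2006) proved a joint BvM theorem for neutral-to-the-right priors. These priors are conjugate and do not model a hazard rate. Castillo (2012) treated the regression parameter under Gaussian priors, for Hölder smoothness $\beta>3/2$. Ning and Castillo (2024), building on the covariate-free theory of Castillo and van der Pas (2021), proved a joint BvM theorem for histogram priors when $\beta>1/2$ and a bound on the regression parameter is known. They obtained the minimax sup-norm rate when $\beta\in(1/2,1]$ is known. They left open adaptation, the range $\beta\le1/2$, unbounded regression parameters, and models beyond Cox's.

*Frailty and transformation models.* Maximum likelihood is well understood (Murphy 1995; Murphy, Rossini and van der Vaart 1997; Parner 1998; Zeng and Lin 2006). So is the pseudo-posterior based on the profile likelihood (Lee, Kosorok and Fine 2005). I know of no BvM theorem for the full posterior with a nonparametric baseline hazard.

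*Adaptation.* Adaptive priors can violate the BvM theorem (Rivoirard and Rousseau 2012; Castillo and Rousseau 2015). Adaptive sup-norm rates and BvM theorems have been obtained together in white noise (Hoffmann, Rousseau and Schmidt-Hieber 2015; Ray 2017), and in conjugate density estimation with $\beta\le1$ (Castillo and Mismer 2021). For non-conjugate log-density priors, Naulet (2022) obtained the exact adaptive rate for $\beta>1/2$, and lost a factor $\log n$ for $\beta\le1/2$. Ročková and Rousseau (2021) obtained locally adaptive rates for piecewise constant priors in Gaussian regression. The general remedies for failure of the BvM theorem in Ray and van der Vaart (2020), Yiu et al. (2025) and Rosa (2026) are tailored to a chosen functional.

### New results

1. **Theorem 1** is an efficient joint BvM theorem for all the survival models above. It needs no smoothness, conjugacy or preliminary contraction rate.
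2. **Theorem 2** shows that one small perturbation, independent of the data, the model and the functional, makes essentially any prior satisfy Theorem 1. It preserves the standard Hellinger contraction rates.
3. **Theorem 3** gives one posterior that satisfies Theorem 1 and attains the sup-norm rate $(\log n/n)^{\beta/(2\beta+1)}$ for every $0<\beta\le d$. Here $d$ is arbitrary and $\beta$ is unknown. The posterior also adapts locally.

Like Castillo and Nickl (2014) and Castillo and Rousseau (2015), we shift the prior and compute Laplace transforms. However, we expand the likelihood around the posterior draw rather than the truth; Rosa (2026) uses a related infinitesimal identity. Consistency alone then implies that the score process, evaluated at a posterior draw, is asymptotically Gaussian. Inverting the likelihood equations, as one does for the maximum likelihood estimator, gives both the $\sqrt n$ rate and the limit.

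## 2. Setting and results

### The models

Let $\theta\in\Theta\subset\mathbb R^p$. Let $r$ be a bounded measurable log-hazard on $(0,1]$, and put $\Lambda(t)=\int_0^te^r$. We regard $\eta=(\theta,\Lambda)$ as an element of
$$\mathbb B=\mathbb R^p\times\{H\in C[0,1]:H(0)=0\},\qquad \|(a,H)\|=|a|+\|H\|_\infty .$$

An observation $x$ determines a counting measure $N_x$ on $(0,1]$ of at most $k$ observed event times. Its density with respect to a fixed measure is
$$p_\eta(x)=\exp\Big\{\int r\,dN_x+m_x(\eta)\Big\}.$$
The data $X^n=(X_1,\dots,X_n)$ are i.i.d. from $P_0=P_{\eta_0}$. The truth is fixed, $\theta_0$ is interior to $\Theta$, and $r_0$ is any bounded measurable function.

A *direction* is a pair $v=(a,f)$ with $a\in\mathbb R^p$ and $f$ bounded and measurable. Write $\eta\oplus v$ for the parameter given by $(\theta+a,r+f)$, and define
$$\bar v=\Big(a,\int_0^\cdot f\,d\Lambda_0\Big),\qquad \dot\ell_v(x)=\int f\,dN_x+Dm_x(\eta_0)[\bar v],\qquad \mathcal I(v,w)=E_0\dot\ell_v\dot\ell_w .$$

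We assume throughout:

- **(M1)** On a ball around $\eta_0$ in $\mathbb B$, $m_x$ extends to a twice Fréchet differentiable function, measurable in $x$. The norms of $Dm_x$ and $D^2m_x$, and the Lipschitz constant of $D^2m_x$, are bounded uniformly in $x$.
- **(M2)** The measure $\mu=E_0N_X$ satisfies $\mu(dt)\ge c\,dt$ for some $c>0$.
- **(M3)** $\mathcal I(v,v)=0$ only if $\bar v=0$.
- **(M4)** There are bounded measurable functions $\varphi_1,\varphi_2,\dots$ such that, if $P_{\eta_j}\varphi_i\to P_0\varphi_i$ for every $i$, then $\|\eta_j-\eta_0\|\to0$.

**Proposition 1.** *Consider right-censored data with bounded covariates, each covariate vector having a nonsingular covariance matrix. Suppose that censoring is noninformative and independent of survival given the covariates. Suppose also that the censoring times are at most $1$, and all equal $1$ with conditional probability at least $c>0$. Then (M1)–(M4) hold in the following models.*

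*(a) Transformation models*
$$P(T>t\mid Z)=\exp\{-G(e^{\theta'Z}\Lambda(t))\},\qquad\Theta=\mathbb R^p,$$
*where $G$ is $C^4$ near $[0,\infty)$, $G(0)=0$, $G'>0$ and $G(\infty)=\infty$. The Cox model has $G(u)=u$, and proportional odds has $G(u)=\log(1+u)$.*

*(b) The shared gamma frailty model with clusters of size $k\ge2$,*
$$P(T_1>t_1,\dots,T_k>t_k\mid Z)=\Big(1+\gamma\sum_je^{\alpha'Z_j}\Lambda(t_j)\Big)^{-1/\gamma},$$
*where $\theta=(\alpha,\gamma)$ lies in a compact subset of $\mathbb R^{p-1}\times(0,\infty)$.*

Section 3 constructs a centring $\hat\eta_n$ whose coordinates are asymptotically linear in their efficient influence functions. It satisfies $\sqrt n(\hat\eta_n-\eta_0)\Rightarrow\mathbb G$, a centred Gaussian element of $\mathbb B$. It may be replaced by any estimator within $o_P(n^{-1/2})$ of it in the supremum norm. In the Cox model one may use the partial likelihood and Breslow estimators.

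### The general theorem

Put $\mathcal D_j=\{i2^{-j}:0\le i\le2^j\}$ and $L=\lfloor\log_2(n/\log^2n)\rfloor$.

Under the prior $\Pi$, the parameters $\theta$ and $r$ are independent. The parameter $\theta$ has a fixed density $\pi$ that is continuous and positive at $\theta_0$. The log-hazard $r$ has law $\Pi_n$. Write $\Pi_n^f$ for the law of $r+f$, where $f$ is deterministic or independent of $r$.

- **(P1)** For some $B$ and every $\varepsilon>0$, $\ \Pi_n(\|r\|_\infty\le B,\ \|r-r_0\|_1<\varepsilon)\ge e^{-o(n)}$.
- **(P2)** There are integers $l_n\le L$ and numbers $a_n=o(\sqrt n/\log n)$ such that
$$\Pi_n^{u1_{(0,t]}}\le e^{a_n|u|}\,\Pi_n\qquad\text{for all }u\in\mathbb R,\ t\in\mathcal D_{l_n}.$$
- **(P3)** One of the following holds.
  - (a) $2^{l_n}/\sqrt n\to\infty$.
  - (b) $2^{l_n}/\log n\to\infty$, and there is a constant $C$ with the following property. For all $|u|\le1$ and $t\in\mathcal D_L$, some random function $\zeta$ with $\|\zeta\|_\infty\le C/n$ satisfies $\Pi_n^{u1_{(0,t]}+\zeta}\le n^C\,\Pi_n$.

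**Theorem 1.** *Under (P1)–(P3), the posterior law of $\sqrt n(\eta-\hat\eta_n)$ converges to the law of $\mathbb G$ in the bounded Lipschitz metric on $\mathbb B$, in $P_0$-probability. Its $\theta$-marginal converges in total variation.*

The posterior and sampling limits coincide. Hence quantile credible intervals for the coordinates of $\theta$ are asymptotically efficient confidence intervals. The same holds for efficiently centred sup-norm credible bands for $\Lambda$ and, by the delta method, for conditional survival curves.

*Example.* Take a histogram with $2^{l_n}$ equal bins, where $\sqrt n\ll2^{l_n}\le2^L$. Let either its log-heights be a random walk with Laplace or Student initial value and steps, or its orthonormal Haar coefficients be i.i.d. standard Laplace. Then (P2) holds with $a_n=O(1)$, and (P3a) holds. For (P1), require all coordinates to lie within $n^{-2}$ of those of a fixed dyadic step function approximating $r_0$. This has probability $e^{-O(n/\log n)}$. The example includes the Haar–Laplace prior of Ning and Castillo with their cut-off for any $\beta<1/2$.

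### Any prior can be made efficient

Let $\Psi$ consist of the constant function $1$ and the Haar functions of levels $0,\dots,L-1$, normalised to have supremum norm $1$. With i.i.d. standard Laplace variables $\chi_\psi$, put
$$\xi_n=\sigma_n\sum_{\psi\in\Psi}\chi_\psi\psi,\qquad\sigma_n=\frac{\log^3n}{\sqrt n}.$$
This is a small multiple of a Besov prior in the sense of Lassas, Saksman and Siltanen (2009).

Let $3n^{-1/2}\log^5n\le\varepsilon_n\le\bar\varepsilon_n\to0$. We say that priors $\Pi_n^\circ$ satisfy the *standard rate conditions* for $(\varepsilon_n,\bar\varepsilon_n)$ if both of the following hold for large $n$:

- $\Pi_n^\circ(\|r-r_0\|_\infty\le\varepsilon_n)\ge e^{-n\varepsilon_n^2}$.
- For each $D$ there is a $C$ such that some union of at most $e^{Cn\bar\varepsilon_n^2}$ sup-norm balls of radius $C\bar\varepsilon_n$ has mass at least $1-e^{-Dn\varepsilon_n^2}$.

**Theorem 2.** *Let $\Pi_n^\circ$ be any fixed prior on bounded measurable functions, or any sequence of priors satisfying (P1). Let $\Pi_n$ be the law of $r^\circ+\xi_n$, where $r^\circ\sim\Pi_n^\circ$ is independent of $\xi_n$.*

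*(a) With prior probability at least $1-1/n$, we have $\|\xi_n\|_\infty\le3n^{-1/2}\log^5n$.*

*(b) The conclusions of Theorem 1 hold.*

*(c) If $\Pi_n^\circ$ satisfies the standard rate conditions, the posterior under $\Pi_n$ contracts at rate $\bar\varepsilon_n$ in Hellinger distance.*

For example, the squared-exponential Gaussian process with a gamma inverse bandwidth satisfies the standard rate conditions for every Hölder exponent $\beta>0$, at the rate $n^{-\beta/(2\beta+1)}$ up to logarithms (van der Vaart and van Zanten 2009, Theorem 3.1). After perturbation it is both adaptive and efficient.

The size of the perturbation is optimal up to logarithms. If $r^\circ=r_0$ and the perturbation is bounded by $C/\sqrt n$, then $\sqrt n(\Lambda-\Lambda_0)(1)$ is bounded. Its posterior therefore cannot approach a nondegenerate normal law.

### Exact adaptation together with efficiency

We use a change-point prior in the style of Arjas and Gasbarra (1994) and Green (1995). Following an idea of Ray (2017), a slowly refining coarse grid is always included.

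Fix $d\ge1$ and $\kappa\ge30kd^2$. Identify the space $\mathcal P$ of polynomials of degree less than $d$ with $\mathbb R^d$ through monomial coefficients. Let $g$ be the product standard Cauchy density on $\mathcal P$. Put $l_n=\lceil2\log_2\log n\rceil$ and $b_n=2^{-l_n}$. Define
$$r(t)=\sum_{s\in\mathcal D_L}P_s(t)\,1\{t\le s\},\qquad 0<t\le1,\tag{1}$$
where the random polynomials $P_s$ are independent, with
$$P_s\sim g\quad(s\in\mathcal D_{l_n}),\qquad P_s\sim(1-n^{-\kappa})\delta_0+n^{-\kappa}g\quad(s\notin\mathcal D_{l_n}).$$
The term $s=0$ does not affect $r$ and is included for convenience. For $d=1$, this is a histogram with random change points.

Write $\|\cdot\|_J$ for the supremum norm on $J$, and let $J_{t,h}=[t-h,t+h]\cap(0,1]$. Call a pair $(t,h)$ *admissible* if $t\in(0,1]$ and
$$\frac{\log^3n}{n}\le h\le b_n,\qquad\min_{Q\in\mathcal P}\|r_0-Q\|_{J_{t,h}}\le\sqrt{\frac{\log n}{nh}}.$$

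**Theorem 3.** *For the prior (1), the conclusions of Theorem 1 hold. Moreover, there is a constant $C$ such that, in $P_0$-probability,*
$$\Pi\Big(|r(t)-r_0(t)|\le C\sqrt{\tfrac{\log n}{nh}}\ \text{ for all admissible }(t,h)\ \Big|\ X^n\Big)\to1.\tag{2}$$
*In particular, if $r_0$ is $\beta$-Hölder for any $0<\beta\le d$, then for some $C'$,*
$$\Pi\Big(\|e^r-e^{r_0}\|_\infty\le C'(\log n/n)^{\beta/(2\beta+1)}\ \Big|\ X^n\Big)\to1.\tag{3}$$

The rate in (3) matches the minimax lower bounds of Castillo and van der Pas (2021) and Ning and Castillo (2024).

## 3. Preliminaries

Constants $c,C>0$ may depend on the model, the truth and the prior, but not on $n$, which is taken large. The symbols $o_P$ and $O_P$ refer to the joint law of the data and a posterior draw. So does "w.h.p.", meaning with probability tending to one.

Write $E^X$ for posterior expectation, $\ell$ for the log-likelihood, and $N=\sum_iN_{X_i}$. A *grid interval* is a nonempty interval $(s,t]$ with $s,t\in\mathcal D_L$. There are at most $n^2$ grid intervals $J$, and each satisfies
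$$\omega_J:=\sqrt{\frac{\log n}{n|J|}}\le\frac1{\sqrt{\log n}}.$$

### Risk functions

By the Riesz representation theorem,
$$Dm_x(\eta)[(0,H)]=-\int_0^1R_x(t;\eta)\,dH(t).$$
Here $R_x(\cdot;\eta)$ is left-continuous, with uniformly bounded supremum and variation. It is Lipschitz in $\eta$ for the supremum norm. In the Cox model it is $e^{\theta'Z}$ times the at-risk indicator. Put
$$R_n(\cdot;\eta)=\frac1n\sum_iR_{X_i}(\cdot;\eta),\qquad R_0=E_0R_X(\cdot;\eta_0).$$

By (M1), the identity $\int p_{\eta_0\oplus(sv+s'w)}=1$ may be differentiated twice under the integral. For $v=(a,f)$ and $w=(\tilde a,\tilde f)$ this gives $E_0\dot\ell_v=0$ and
$$d\mu=R_0\,d\Lambda_0,\qquad\mathcal I(v,w)=\int f\tilde f\,d\mu-E_0D^2m_X(\eta_0)[\bar v,\bar w].\tag{4}$$
By (M2) and left-continuity, $c\le R_0\le C$ on $(0,1]$.

Almost surely, for all large $n$, all grid intervals $J$ and all $\eta$ near $\eta_0$,
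$$N(J)\le Cn|J|,\qquad\|R_n(\cdot;\eta)-R_0\|_\infty\le C\Big(\sqrt{\tfrac{\log n}n}+\|\eta-\eta_0\|\Big).\tag{5}$$
The first bound follows from Bernstein's inequality. For the second, write $R_x(\cdot;\eta_0)$ as a difference of bounded monotone functions. For each, choose $O(n)$ points between which its mean varies by at most $1/n$. Apply Hoeffding's inequality to the values and one-sided limits at these points. The failure probabilities are summable when $C$ is large. From now on we work on the event (5).

### The information operator

For $y=(y_\theta,y(\cdot))\in\mathbb B$ and $v=(a,1_{(0,t]})$, write $y[v]=a'y_\theta+y(t)$. Extend this linearly to step functions. Define $\Phi_x(\eta)\in\mathbb B$ and a linear operator $A_x$ on $\mathbb B$ by
$$\Phi_x(\eta)[v]=Dm_x(\eta)[(a,\Lambda(\cdot\wedge t))],$$
$$(A_xz)[v]=\int_0^tR_x(\cdot;\eta_0)\,dH-D^2m_x(\eta_0)[z,\bar v],\qquad z=(z_\theta,H).$$
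By (M1), $\|A_x\|\le C$ and
$$\|\Phi_x(\eta)-\Phi_x(\eta_0)+A_x(\eta-\eta_0)\|\le C\|\eta-\eta_0\|^2.\tag{6}$$
Put $A_n=n^{-1}\sum_iA_{X_i}$ and $Az=E_0A_Xz$. By (4), $(A\bar w)[v]=\mathcal I(v,w)$.

The next lemma combines the Fredholm argument of Murphy (1995) with collective compactness (Anselone 1971).

**Lemma 1.** *The operator $A$ has a bounded inverse. Almost surely, $A_n\to A$ uniformly on compact sets, and $\|A_nz\|\ge c\|z\|$ for all $z$ and all large $n$.*

*Proof.* Write $A_n=T_n+K_n$, where
$$T_nz=\Big(z_\theta,\int_0^\cdot R_n(\cdot;\eta_0)\,dH\Big).$$
Write $A=T+K$ in the same way, using $R_0$. The strong law in the separable space $\mathbb B$ and uniform boundedness give $A_n\to A$ and $T_n\to T$, almost surely, uniformly on compact sets.

The inverses of $T_n$ and $T$ integrate against $1/R_n$ and $1/R_0$. These functions have uniformly bounded supremum and variation for large $n$, so the inverses are uniformly bounded. Since $\Lambda_0$ is Lipschitz, $K$ and all $K_n$ map the unit ball into one bounded, uniformly Lipschitz set. This set is relatively compact.

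Suppose $Az=0$. Then $\int_0^\cdot R_0\,dH$ is Lipschitz, hence so is $H$. Thus $z=\bar w$ for a direction $w$. We have $\mathcal I(v,w)=0$ for all step directions $v$, and by approximation $\mathcal I(w,w)=0$. By (M3), $z=0$. The Fredholm alternative now shows that $A$ is invertible.

If the lower bound failed, then $\liminf_n\inf_{\|z\|=1}\|A_nz\|=0$. Along a subsequence there would be unit vectors $z_n$ with $A_nz_n\to0$ and $K_nz_n\to y$. Then $T_n(z_n+T^{-1}y)\to0$, so $z_n\to z=-T^{-1}y$. This gives $\|z\|=1$ and $Az=0$, a contradiction. The resulting constant $c$ may depend on the sample path, which suffices below. ∎

Let $N^c$ be the linear interpolation of $t\mapsto N((0,t])$ on $\mathcal D_L$. By (5), the interpolation error is $O(\log^2n)$. Define
$$V_n(\eta)=n^{-1/2}\Big\{(0,N^c)+\sum_i\Phi_{X_i}(\eta)\Big\},\qquad W_n=V_n(\eta_0).$$

Up to $o(1)$, $W_n$ is a normalised sum of centred i.i.d. terms. Each term consists of at most $k$ indicator functions with continuous means, plus a bounded, uniformly Lipschitz process. Donsker's theorem and the Jain–Marcus central limit theorem give tightness. Hence $W_n\Rightarrow W$, a centred Gaussian element of $\mathbb B$ with $EW[v]W[w]=\mathcal I(v,w)$. Set
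$$\hat\eta_n=\eta_0+n^{-1/2}A^{-1}W_n,\qquad\mathbb G=A^{-1}W.$$

To check efficiency, let $\phi$ be a continuous linear functional on $\mathbb B$. Represent $\phi(A^{-1}y)=a'y_\theta+\int y\,d\nu$, and put $v=(a,\nu([\cdot,1]))$. By Fubini's theorem,
$$\phi(A^{-1}W_n)=n^{-1/2}\sum_i\dot\ell_v(X_i)+o_P(1),\qquad\mathcal I(v,w)=\phi(\bar w)\quad\text{for all }w.$$
Thus $\dot\ell_v$ is both a score and an influence function for $\phi(\eta)$. It is therefore the efficient influence function.

### Consistency

**Lemma 2.** *Under (P1), $\|\eta-\eta_0\|=o_P(1)$.*

*Proof.* This is Schwartz's argument. Fix $\varepsilon>0$. By (M4) there are $j$ and $\delta>0$ such that $\|\eta-\eta_0\|>\varepsilon$ implies $\max_{i\le j}|P_\eta\varphi_i-P_0\varphi_i|>\delta$. Hoeffding's inequality gives tests against this alternative with both error probabilities at most $Ce^{-cn}$. Hence the integral of $e^{\ell(\eta)-\ell(\eta_0)}$ over the alternative is at most $e^{-cn/2}$ w.h.p.

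Consider the set $\{|\theta-\theta_0|<\varepsilon',\ \|r\|_\infty\le B,\ \|r-r_0\|_1<\varepsilon'\}$. On it, $\log(p_{\eta_0}/p_\eta)$ is uniformly bounded and has $P_0$-mean at most $C\varepsilon'$. By (P1) and the inequalities of Jensen and Chebyshev, the posterior denominator is at least $e^{-2C\varepsilon'n-o(n)}$ w.h.p. Take $\varepsilon'$ small. ∎

Choose $\delta_n\to0$ such that $\sqrt n\delta_n\to\infty$ and $\|\eta-\eta_0\|\le\delta_n/2$ w.h.p. Put $\mathcal U_n=\{\|\eta-\eta_0\|\le\delta_n\}$.

## 4. Proof of Theorem 1

### Step 1: a shift inequality

Let $S_\eta[v]=\frac d{ds}\ell(\eta\oplus sv)|_{s=0}$ be the score at $\eta$. For a fixed step direction, $V_n(\eta)[v]=n^{-1/2}S_\eta[v]+o(1)$. Abbreviating $(0,f)$ to $f$, we have
$$S_\eta[f]=\int f\,dN-n\int fR_n(\cdot;\eta)\,d\Lambda.\tag{7}$$

Write $\eta_s=(\theta_s,\Lambda_s)=\eta\oplus sv$ and $z_s=(a,\int_0^\cdot f\,d\Lambda_s)$. Then
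$$\frac{d^2}{ds^2}\ell(\eta_s)=\sum_i\Big\{D^2m_{X_i}(\eta_s)[z_s,z_s]+Dm_{X_i}(\eta_s)\Big[\Big(0,\int_0^\cdot f^2d\Lambda_s\Big)\Big]\Big\}.\tag{8}$$
Hence, for $\eta\in\mathcal U_n$ and $|a|+\|f\|_\infty$ below a fixed constant,
$$|\ell(\eta\oplus v)-\ell(\eta)-S_\eta[v]|\le Cn\Big(|a|^2+\int f^2d\Lambda\Big).\tag{9}$$
This does not require $r$ to be close to $r_0$.

Suppose $\Pi_n^{f+\zeta}\le B\,\Pi_n$, where $\|\zeta\|_\infty\le C/n$. Bayes' formula gives
$$E^XE_\zeta\,e^{\ell(\eta\oplus(f+\zeta))-\ell(\eta)}\le B.$$
Since $|S_\eta[\zeta]|\le C$ on $\mathcal U_n$, (9) yields, for small $\|f\|_\infty$,
$$E^X1_{\mathcal U_n}\exp\Big\{S_\eta[f]-Cn\int f^2d\Lambda\Big\}\le CB.\tag{10}$$
When several shifts are composed, using independent $\zeta$'s, their constants $B$ multiply.

For a grid interval $J$, write $S_J=S_\eta[1_J]$. By (5) and (7),
$$n\Lambda(J)\le C(n|J|+|S_J|)\quad\text{on }\mathcal U_n.\tag{11}$$
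Suppose both shifts $\pm u1_J$ have constant at most $B$, with $u>0$ small. Inserting (11) into (10) gives
$$E^X1_{\mathcal U_n}e^{u|S_J|/2}\le CB\,e^{Cu^2n|J|}.\tag{12}$$

### Step 2: equicontinuity of the posterior score

Let $J$ be a dyadic interval of length $2^{-j}$, with $1\le j\le l_n$. Apply (12) with $u=\sqrt{j2^j/n}=o(1)$ and, by (P2), $B=e^{2a_nu}$. For $C_1$ large, Markov's inequality gives
$$\Pi\Big(\mathcal U_n,\ |S_J|>4a_n+C_1\sqrt{nj2^{-j}}\ \Big|\ X^n\Big)\le C4^{-j}.$$
Fix $j_0$. The union of these events over all $J$ of levels $j_0<j\le l_n$ has posterior probability at most $C2^{-j_0}$. Work on $\mathcal U_n$, outside this union.

Let $t^{(j)}$ be the largest point of $\mathcal D_j$ not exceeding $t$. The interval $(t^{(j_0)},t^{(l_n)}]$ is a union of at most one dyadic interval from each level. Therefore
$$\sup_t\big|S_\eta[1_{(t^{(j_0)},\,t^{(l_n)}]}]\big|\le4a_nL+C\sqrt{nj_02^{-j_0}},\tag{13}$$
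and $a_nL=o(\sqrt n)$.

It remains to treat $(t^{(l_n)},t]$. Both measures in (7) are positive, so
$$|S_\eta[1_{J'}]|\le2N(J)+|S_J|\qquad\text{whenever }J'\subset J.\tag{14}$$

Under (P3a), apply (14) with $J$ dyadic of level $l_n$. The right side is $o(\sqrt n)$, uniformly in $J$.

Under (P3b), apply (12) to every grid interval, with $u=\omega_J$ and $B=n^{2C}$. A union bound and (11) show that, w.h.p.,
$$|S_J|\le C\sqrt{n|J|\log n}\quad\text{and}\quad\Lambda(J)\le C|J|\qquad\text{for all grid intervals }J.\tag{15}$$
The first bound is $o(\sqrt n)$ for $J=(t^{(l_n)},t^{(L)}]$. The remaining piece $(t^{(L)},t]$ is handled by (14).

In both cases, with probability at least $1-C2^{-j_0}-o(1)$,
$$\sup_t|V_n(\eta)(t)-V_n(\eta)(t^{(j_0)})|\le C\sqrt{j_02^{-j_0}}+o(1).\tag{16}$$

### Step 3: the posterior score is asymptotically Gaussian

Fix $v=(a,f)$ with $f$ a dyadic step function. Use (P2) with both signs of $u$, together with continuity of $\pi$. It follows that the shift by $v/\sqrt n$ changes the prior by a factor $1+o(1)$, uniformly on $\{\|\eta-\eta_0\|\le2\delta_n\}$. The shifted set $\mathcal U_n\oplus v/\sqrt n$ contains $\{\|\eta-\eta_0\|\le\delta_n/2\}$. Thus
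$$E^X1_{\mathcal U_n}e^{\ell(\eta\oplus v/\sqrt n)-\ell(\eta)}=(1+o(1))\,\Pi(\mathcal U_n\oplus v/\sqrt n\mid X^n)=1+o_P(1).$$

Because $f$ is a step function, the integrals in (8) are continuous in $\Lambda_s$ for the supremum norm. By (M1), (4) and the law of large numbers, uniformly on $\mathcal U_n$,
$$\ell(\eta\oplus v/\sqrt n)-\ell(\eta)=V_n(\eta)[v]-\tfrac12\mathcal I(v,v)+o_P(1).$$
Therefore $E^X1_{\mathcal U_n}e^{V_n(\eta)[v]}\to e^{\mathcal I(v,v)/2}$ in probability.

Every subsequence has a further subsequence along which this holds almost surely for all such $v$ with rational coefficients. The continuity theorem for Laplace transforms gives convergence of the finite-dimensional posterior laws at dyadic times. Together with (16), this shows that the posterior law of $V_n(\eta)$ converges to the law of $W$ in the bounded Lipschitz metric, in probability. In particular, $V_n(\eta)$ is tight in $\mathbb B$ under the joint law.

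### Step 4: inversion

Put $z_n=\sqrt n(\eta-\eta_0)$ and $y_n=W_n-V_n(\eta)$. By (6),
$$\|A_nz_n-y_n\|\le C\delta_n\|z_n\|\quad\text{on }\mathcal U_n.$$
Since $y_n$ is tight, Lemma 1 first gives $\|z_n\|=O_P(1)$. It then gives
$$A_n(z_n-A^{-1}y_n)=(A-A_n)A^{-1}y_n+o_P(1)=o_P(1).$$
By Lemma 1 once more, $z_n=A^{-1}y_n+o_P(1)$. That is,
$$\sqrt n(\eta-\hat\eta_n)=-A^{-1}V_n(\eta)+o_P(1).$$
Step 3 and the symmetry of $W$ prove the first assertion.

### Step 5: total variation

Let $q_n$ be the posterior density of $\sqrt n(\theta-\hat\theta_n)$. The joint posterior density with respect to $d\theta\,\Pi_n(dr)$ is proportional to $\pi(\theta)e^{\ell(\eta)}$.

Let $|a|\le\rho\le1$. By (9), replacing $\theta$ with $\theta+a/\sqrt n$ multiplies this density on $\mathcal U_n$ by at least $\exp\{-\rho\|V_n(\eta)\|-C\rho^2-o(1)\}$. For probability densities, $\int|q-\tilde q|=2\int(q-\tilde q)_+$. Hence
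$$\sup_{|a|\le\rho}\|q_n(\cdot+a)-q_n\|_1\le2E^X\min(1,\rho\|V_n(\eta)\|)+C\rho^2+o_P(1).$$

The same bound holds for $\|q_n*\phi_\rho-q_n\|_1$, where $\phi_\rho$ is a continuous density supported in the ball of radius $\rho$. For fixed $\rho$, weak convergence and Scheffé's lemma give $\|q_n*\phi_\rho-q*\phi_\rho\|_1=o_P(1)$, where $q$ is the limiting normal density. Let $n\to\infty$ and then $\rho\to0$. ∎

## 5. Proof of Theorem 2

**(a)** There are $2^L\le n$ coefficients, and each exceeds $2\log n$ in absolute value with probability $n^{-2}$. At any point, at most $L+1$ functions in $\Psi$ are nonzero. Finally, $2(L+1)\sigma_n\log n\le3n^{-1/2}\log^5n$.

**(b)** For $t\in\mathcal D_L$, the expansion of $1_{(0,t]}$ in $\Psi$ has at most $L+1$ nonzero coefficients, each bounded by $1$. The Laplace log-density is $1$-Lipschitz. Conditioning on $r^\circ$ gives (P2) and (P3a), with
$$l_n=L,\qquad a_n=(L+1)/\sigma_n=O(\sqrt n/\log^2n).$$

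If $\Pi_n^\circ$ satisfies (P1), then so does $\Pi_n$, by (a).

Suppose instead that $\Pi_n^\circ=\Pi^\circ$ is fixed. Choose $B_0$ with $\Pi^\circ(\|r\|_\infty\le B_0)>0$. Choose $r_*$ in the $L^1$-support of the restriction of $\Pi^\circ$ to this set. Given $\varepsilon\in(0,1)$, take a dyadic step function $f$ with
$$\|f\|_\infty\le B_0+\|r_0\|_\infty,\qquad\|r_*+f-r_0\|_1<\varepsilon.$$
The shift bound and (a) give $\Pr(\|\xi_n-f\|_\infty<\varepsilon)\ge e^{-O(a_n)}/2$. This proves (P1), and Theorem 1 applies.

**(c)** By (a), $\Pi_n(\|r-r_0\|_\infty\le2\varepsilon_n)\ge e^{-n\varepsilon_n^2}/2$.

Given $D$, let $s=\lceil Dn\varepsilon_n^2/\log n\rceil$. Outside an event of probability at most $n^{-s}+ne^{-n^2}$, fewer than $s$ of the $|\chi_\psi|$ exceed $2\log n$, and none exceeds $n^2$. Round these large coefficients to integers and set the others to zero. This approximates $\xi_n$ within $\varepsilon_n$ by one of at most
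$$(n(2n^2+1))^s=e^{O(n\varepsilon_n^2)}$$
functions. Adding these functions to the centres of the balls for $\Pi_n^\circ$ shows that $\Pi_n$ satisfies the standard rate conditions for $(2\varepsilon_n,2\bar\varepsilon_n)$.

For parameters in a fixed small ball around $\eta_0$, put $\delta=|\theta-\theta'|+\|r-r'\|_\infty$. If $\delta\le1$, then (M1) gives $\|\log(p_\eta/p_{\eta'})\|_\infty\le C\delta$. Hence the squared Hellinger distance, the Kullback–Leibler divergence and the second moment of the log-likelihood ratio are all $O(\delta^2)$. Also $\Pi(|\theta-\theta_0|\le\varepsilon_n)\ge c\varepsilon_n^p$.

Within this ball we have therefore verified the three hypotheses of the general contraction theorem (Ghosal and van der Vaart 2017, Theorem 8.9):

- a Kullback–Leibler neighbourhood of radius $O(\varepsilon_n)$ has mass at least $e^{-Cn\varepsilon_n^2}$;
- there are sieves whose complements have mass at most $e^{-Dn\varepsilon_n^2}$, with $D$ arbitrarily large;
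- these sieves have Hellinger entropy $O(n\bar\varepsilon_n^2)$ at radius $O(\bar\varepsilon_n)$.

The posterior conditioned on the ball thus contracts at rate $\bar\varepsilon_n$. By Lemma 2, the complement of the ball is negligible. ∎

## 6. Proof of Theorem 3

A *knot* is a point $s$ with $P_s\ne0$. It is *free* if $s\notin\mathcal D_{l_n}$. A *cell* is an interval $(s,s']$ between consecutive knots, and $r$ is a polynomial on each cell.

We show that the posterior is accurate on long cells, and that short cells do not occur where $r_0$ is smooth. We repeatedly use the equivalence of norms on $\mathcal P$, rescaled to an interval.

### Step 1: the prior conditions

The Cauchy log-density is $1$-Lipschitz, so (P2) holds with $a_n=1$.

For (P1), approximate $r_0$ in $L^1$ by a fixed dyadic step function bounded by $\|r_0\|_\infty$. Require that there are no free knots, and that all remaining coefficients are within $1/n$ of those representing this function. This has probability $e^{-O(\log^3n)}$.

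Let $\Upsilon$ be uniform on $[0,1/n]^d\subset\mathcal P$. If $\Delta\in\mathcal P$ has coefficients bounded by $n^d$, then
$$\operatorname{Law}(P_s+\Delta+\Upsilon)\le n^C\operatorname{Law}(P_s).\tag{17}$$
Indeed, the shifted atom has density $n^d$ on a set where $g\ge n^{-C}$. The shifted Cauchy density is at most $n^Cg$. And $\operatorname{Law}(P_s)\ge n^{-\kappa}g$.

This proves (P3b) with $\zeta=\Upsilon1_{(0,s]}$. Theorem 1 applies, and (15) holds. By (5), w.h.p.,
$$\|\eta-\eta_0\|+\|R_n(\cdot;\eta)-R_0\|_\infty\le C\sqrt{\log n/n}.\tag{18}$$

### Step 2: accuracy within a cell

Put $\tau=kd\log n$. We claim that w.h.p., for all grid intervals $J$ and all $\Delta\in\mathcal P$,
$$\Big|\int_J\Delta\,d(N-n\mu)\Big|\le\sqrt{7\tau}\,\Big(n\int_J\Delta^2d\mu\Big)^{1/2}.\tag{19}$$

To see this, let $\psi$ belong to an orthonormal basis of $\mathcal P$ in $L^2(J,\mu)$. The variable $\int_J\psi\,dN_X$ has second moment at most $k$ and is bounded by $C|J|^{-1/2}$. Since $\omega_J\to0$ uniformly, Bernstein's inequality gives
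$$P_0\Big(\Big|\int_J\psi\,d(N-n\mu)\Big|>\sqrt{7kn\log n}\Big)\le2n^{-3}.$$
A union bound and Cauchy–Schwarz prove (19).

For $J=(s,s']$ and $0\le i<d$, apply (10) to
$$f(t)=\pm\,\omega_J\Big(\frac{t-s}{|J|}\Big)^i1_J(t).$$
By (17) we may take $B=n^C$. On the event (15), $n\int f^2d\Lambda\le C\log n$. Markov's inequality, a union bound and linearity show that, w.h.p.,
$$|S_\eta[\Delta1_J]|\le Cn|J|\,\omega_J\|\Delta\|_J\qquad\text{for all }J\text{ and all }\Delta\in\mathcal P.$$
Combining this with (7), (15), (18) and (19) gives
$$\Big|\frac1{|J|}\int_J\Delta\,(e^r-e^{r_0})R_0\,dt\Big|\le C\omega_J\|\Delta\|_J.\tag{20}$$

Now let $J$ be a grid interval inside a cell, on which $r=Q\in\mathcal P$. Take $\Delta=Q$ in (20). For bounded $y$ we have $x(e^x-e^y)\ge c|x|-C$. Hence $c\|Q\|_J-C\le C\omega_J\|Q\|_J$. Therefore, w.h.p.,
$$\|r\|_\infty\le C_0,\tag{21}$$
where we take $C_0\ge\|r_0\|_\infty+1$.

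It follows that $e^Q-e^{r_0}=w\,(Q-r_0)$ on $J$, for a function $w$ with $c\le w\le C$. Taking $\Delta=Q-Q_0$ in (20), we obtain, simultaneously for all such $J$ and all $Q_0\in\mathcal P$,
$$\|Q-Q_0\|_J\le C\big(\|r_0-Q_0\|_J+\omega_J\big).\tag{22}$$

### Step 3: no free knot can be deleted cheaply

Let $s_1<s_2<s_3$ be consecutive knots with $s_2$ free, and put $I=(s_1,s_3]$. Then $|I|\le b_n$. A *candidate* $Q_*$ is one of three polynomials: that of the left cell, that of the right cell, or a fixed best uniform approximation to $r_0$ on $I$. Let $\eta'$ be obtained by replacing $r$ with $Q_*$ on $I$.

**Claim.** *W.h.p., for all such triples and all candidates with $\|Q_*\|_I\le C_0$,*
$$\ell(\eta)-\ell(\eta')>20\tau.\tag{23}$$

*Proof.* A polynomial bounded by $C_0$ on a grid interval has coefficients $O(n^{d-1})$. The polynomial at $s=0$ retains its prior law. Hence, w.h.p., the following hold: $\eta\in\mathcal U_n$, the bound (21), and all coefficients of all $P_s$ are at most $n^{d-1}\log n$ in absolute value.

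Fix the triple and the type of candidate. Let $E$ be the set of parameters with these three properties for which the claim fails at this triple and candidate. For $\eta\in E$, let $\eta''$ use $Q_*+\Upsilon$ on $I$. By (9), $|\ell(\eta'')-\ell(\eta')|\le C$. Therefore
$$\int_Ee^{\ell(\eta)}d\Pi\le Cn^{20kd}\int_EE_\Upsilon e^{\ell(\eta'')}d\Pi.\tag{24}$$

Put $\Sigma=P_{s_1}+P_{s_2}+P_{s_3}$. The move $\eta\mapsto\eta''$ changes only these three coordinates:
$$P''_{s_2}=0,\qquad P''_{s_3}=Q_*+\Upsilon-\sum_{s>s_3}P_s,\qquad P''_{s_1}=\Sigma-P''_{s_3}.$$

Condition on $\theta$ and all other coordinates. Let $w_1,w_3$ be the prior probabilities that $s_1,s_3$ are knots. Given that all three points are knots, $\Sigma$ has density $g*g*g\le1$. Given the old coordinates, $P''_{s_3}$ has density at most $n^d$. So the image of $\Pi|_E$ under the move has density at most $w_1w_3n^{d-\kappa}$ in $(P''_{s_1},P''_{s_3})$.

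This image is supported on coefficients bounded by $n^d$. On that set, the part of the prior with $P_{s_2}=0$ has density at least $c\,w_1w_3n^{-4d^2}$. The image is therefore at most $Cn^{d+4d^2-\kappa}\,\Pi$. By (24),
$$\Pi(E\mid X^n)\le Cn^{20kd+d+4d^2-\kappa}\le Cn^{-5}.$$
Sum over the at most $3n^3$ choices. ∎

### Step 4: the cost of changing a short cell

We now argue deterministically on the events above. All estimates are uniform in the admissible pair $(t,h)$. Put $\varepsilon=\sqrt{\log n/(nh)}\le1/\log n$.

Let $J$ be a grid interval with $|J|\le c_1h$, and let $Q_0\in\mathcal P$ satisfy $\|r_0-Q_0\|_J\le\varepsilon$. For $\Delta\in\mathcal P$ with $\|\Delta\|_J=O(1/\sqrt{\log n})$, define $x\ge0$ and $F_J$ by
$$x^2=n\int_J\Delta^2d\mu,\qquad F_J(\Delta)=\int_J\Delta\,dN-n\int_Je^{Q_0}(e^\Delta-1)R_0\,dt.$$
Then
$$F_J(\Delta)=\int_J\Delta\,d(N-n\mu)+n\int_J\Delta(1-e^{Q_0-r_0})\,d\mu-n\int_Je^{Q_0-r_0}(e^\Delta-1-\Delta)\,d\mu.$$

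By (19), the first term is at most $\sqrt{7\tau}\,x$ in absolute value. The second is at most $C\sqrt{c_1\log n}\,x$ in absolute value. The last integral, multiplied by $n$, equals $(\frac12+o(1))x^2$. Fix $c_1\le1/2$ small enough that
$$\big|F_J(\Delta)+(\tfrac12+o(1))x^2\big|\le3\sqrt\tau\,x.\tag{25}$$

Suppose that $r'$ is bounded by $C_0$ and differs from $r$ only on one or two cells $J$ of this kind. On each, write $r=Q_0+\Delta_J$ and $r'=Q_0+\Delta'_J$. By (22), $\|\Delta_J\|_J=O(1/\sqrt{\log n})$. Assume that $\Delta'_J$ is a polynomial satisfying the same bound. Let $x_J,x'_J$ be the corresponding values of $x$.

Let $\bar R$ be the average of $R_n$ over the segment from $\eta'$ to $\eta$ in $\mathbb B$. Then
$$\ell(\eta)-\ell(\eta')=\int(r-r')\,dN-n\int(e^r-e^{r'})\bar R\,dt.$$
By (5) and (18), replacing $\bar R$ with $R_0$ causes an error of at most
$$Cn\big(\sqrt{\log n/n}+\|r-r'\|_1\big)\|r-r'\|_1=o(1)\Big(\tau+\sum_J(x_J^2+x_J'^2)\Big).$$
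Here we used $n\|r-r'\|_1^2\le Cb_n\sum_J(x_J^2+x_J'^2)$ and $b_n\to0$.

After this replacement the expression equals $\sum_J\{F_J(\Delta_J)-F_J(\Delta'_J)\}$. Using (25) and $3\sqrt\tau x-x^2/4\le9\tau$, we obtain
$$\ell(\eta)-\ell(\eta')\le\sum_J\big(9\tau+3\sqrt\tau\,x'_J+x_J'^2\big)+o(\tau).\tag{26}$$

### Step 5: the cell containing $t$ is long

Let $J$ be the cell containing $t$. Suppose that $|J|\le c_2h$, where $c_2\le c_1$ is chosen below. Since $|J|<b_n$, one endpoint of $J$ is free. Let $J'$ be the cell on the other side of this endpoint, and put $I=J\cup J'$.

*Case 1: $|J'|\le c_1h$.* Then $I\subset J_{t,h}$. Take $Q_*=Q_0$ to be the best approximation to $r_0$ on $I$. Its error is at most $\varepsilon$. Both values of $x'$ vanish, so (26) is at most $18\tau+o(\tau)$. This contradicts (23).

*Case 2: $|J'|>c_1h$.* Let $Q_*$ be the polynomial on $J'$. Let $Q_0$ approximate $r_0$ within $\varepsilon$ on $J_{t,h}$. The grid mesh is $o(h)$, so there is a grid interval $J''\subset J'$ adjacent to $J$ with $c_1h/2\le|J''|\le c_1h$. It lies in $J_{t,h}$.

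By (22), $\|Q_*-Q_0\|_{J''}\le C\varepsilon$. Since $|J\cup J''|\le3|J''|$, equivalence of norms gives $\|Q_*-Q_0\|_J\le C_2\varepsilon$, where $C_2$ does not depend on $c_2$. In particular, $\|Q_*\|_I\le C_0$.

This replacement changes $r$ only on $J$, and
$$x_J'^2\le CC_2^2c_2\log n\le\tau$$
if $c_2$ is small enough. Thus (26) is at most $13\tau+o(\tau)$, again contradicting (23).

Hence $|J|>c_2h$. The cell therefore contains a grid interval that contains $t$ and has length between $c_2h/2$ and $c_2h$. On this interval, (22) gives $|r(t)-r_0(t)|\le C\varepsilon$. This proves (2).

If $r_0$ is $\beta$-Hölder with $\beta\le d$, take $h=c(\log n/n)^{1/(2\beta+1)}$ with $c$ small. By Taylor's theorem, $(t,h)$ is admissible for every $t$. This proves (3). ∎

## 7. Proof of Proposition 1

Write $Y_j=T_j\wedge C_j$ and $\delta_j=1\{T_j\le C_j\}$. In model (a),
$$m_x=\delta\,\theta'Z+\delta\log G'(e^{\theta'Z}\Lambda(Y))-G(e^{\theta'Z}\Lambda(Y)).$$
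In model (b), with $\delta_+=\sum_j\delta_j$,
$$m_x=\sum_j\delta_j\alpha'Z_j+\sum_{0\le i<\delta_+}\log(1+i\gamma)-\Big(\frac1\gamma+\delta_+\Big)\log\Big(1+\gamma\sum_je^{\alpha'Z_j}\Lambda(Y_j)\Big).$$
Both are $C^3$ functions of $\theta$ and the values $\Lambda(Y_j)$, with derivatives bounded near the truth. This gives (M1). The conditional density of $T_1$ is bounded below on $(0,1]$, as is the probability of complete follow-up. This gives (M2).

Let $F_\eta(\mathbf t\mid Z)$ be the conditional joint survival function. For rational $\mathbf t\in[0,1]^k$ and balls $B$ with rational centre and radius, put
$$\varphi_{\mathbf t,B}=\frac{1\{Z\in B,\ Y_j\ge t_j\text{ for all }j\}}{P(C_j\ge t_j\text{ for all }j\mid Z)}.$$
These countably many functions are bounded, and $P_\eta\varphi_{\mathbf t,B}=E[1_B(Z)F_\eta(\mathbf t\mid Z)]$. If $\dot\ell_v=0$ almost surely, all these means have zero derivative in direction $v$. Then so does $F_\eta(\mathbf t\mid Z)$, almost surely.

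*Model (a).* A zero derivative means that $\Lambda_0(t)\,a'Z+\int_0^tf\,d\Lambda_0=0$ almost surely. Nonsingularity of the covariance gives $\bar v=0$, proving (M3).

For (M4), suppose the means converge along $\eta_i$, and fix a rational $t>0$. Suppose $(\log\Lambda_i(t),\theta_i)$ were unbounded. After normalising and passing to a subsequence, $\log\Lambda_i(t)+\theta_i'z$ would tend to $+\infty$ or $-\infty$, uniformly on some rational ball of positive probability. There $F_{\eta_i}(t\mid z)$ would tend to $0$ or $1$, which is impossible. So the sequence is bounded. Every limit point reproduces $F_{\eta_0}(t\mid Z)$ almost surely, and hence equals $(\log\Lambda_0(t),\theta_0)$. Monotonicity and the continuity of $\Lambda_0$ give uniform convergence.

*Model (b).* The joint survival probability of the first two members is
$$K_\gamma(u_1,u_2)=(u_1^{-\gamma}+u_2^{-\gamma}-1)^{-1/\gamma},$$
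where $u_1,u_2\in(0,1)$ are the marginal survival probabilities. Put $x=u_1^{-\gamma}$, $y=u_2^{-\gamma}$ and $w=x+y-1$. By strict convexity of $x\log x$,
$$\partial_\gamma\log K_\gamma=\frac{w\log w-x\log x-y\log y}{\gamma^2w}>0.$$

If the marginal and joint survival functions all have zero derivative in direction $v$, the $\gamma$-component of $v$ must therefore vanish. The other components then vanish as in (a). This proves (M3).

For (M4), take subsequential limits of $\theta_i$ and of $\Lambda_i(t)\in[0,\infty]$. They reproduce the true marginal and joint survival probabilities at time $t$. The marginals force the limit of $\Lambda_i(t)$ into $(0,\infty)$. Strict monotonicity of $K_\gamma$ identifies $\gamma$, and the first marginal then identifies $\alpha$ and $\Lambda(t)$. Uniform convergence follows as before. ∎

## References

- Anselone, P. M. (1971). *Collectively Compact Operator Approximation Theory and Applications to Integral Equations.* Prentice-Hall.
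- Arjas, E. and Gasbarra, D. (1994). Nonparametric Bayesian inference from right censored survival data, using the Gibbs sampler. *Statist. Sinica* 4.
- Castillo, I. (2012). A semiparametric Bernstein–von Mises theorem for Gaussian process priors. *Probab. Theory Related Fields* 152.
- Castillo, I. and Mismer, R. (2021). Spike and slab Pólya tree posterior distributions: adaptive inference. arXiv:1911.12106.
- Castillo, I. and Nickl, R. (2014). On the Bernstein–von Mises phenomenon for nonparametric Bayes procedures. *Ann. Statist.* 42.
- Castillo, I. and Rousseau, J. (2015). A Bernstein–von Mises theorem for smooth functionals in semiparametric models. *Ann. Statist.* 43.
- Castillo, I. and van der Pas, S. (2021). Multiscale Bayesian survival analysis. *Ann. Statist.* 49.
- Ghosal, S. and van der Vaart, A. (2017). *Fundamentals of Nonparametric Bayesian Inference.* Cambridge University Press.
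- Green, P. J. (1995). Reversible jump Markov chain Monte Carlo computation and Bayesian model determination. *Biometrika* 82.
- Hoffmann, M., Rousseau, J. and Schmidt-Hieber, J. (2015). On adaptive posterior concentration rates. *Ann. Statist.* 43.
- Kim, Y. (2006). The Bernstein–von Mises theorem for the proportional hazard model. *Ann. Statist.* 34.
- Lassas, M., Saksman, E. and Siltanen, S. (2009). Discretization-invariant Bayesian inversion and Besov space priors. *Inverse Probl. Imaging* 3.
- Lee, B. L., Kosorok, M. R. and Fine, J. P. (2005). The profile sampler. *J. Amer. Statist. Assoc.* 100.
- Murphy, S. A. (1995). Asymptotic theory for the frailty model. *Ann. Statist.* 23.
- Murphy, S. A., Rossini, A. J. and van der Vaart, A. (1997). Maximum likelihood estimation in the proportional odds model. *J. Amer. Statist. Assoc.* 92.
- Naulet, Z. (2022). Adaptive Bayesian density estimation in sup-norm. *Bernoulli* 28.
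- Ning, B. Y.-C. and Castillo, I. (2024). Bayesian multiscale analysis of the Cox model. *Bernoulli* 30.
- Parner, E. (1998). Asymptotic theory for the correlated gamma-frailty model. *Ann. Statist.* 26.
- Ray, K. (2017). Adaptive Bernstein–von Mises theorems in Gaussian white noise. *Ann. Statist.* 45.
- Ray, K. and van der Vaart, A. (2020). Semiparametric Bayesian causal inference. *Ann. Statist.* 48.
- Rivoirard, V. and Rousseau, J. (2012). Bernstein–von Mises theorem for linear functionals of the density. *Ann. Statist.* 40.
- Ročková, V. and Rousseau, J. (2021). Ideal Bayesian spatial adaptation. arXiv:2105.12793.
- Rosa, P. (2026). Semiparametric Bernstein–von Mises theorems from Stein's method. arXiv:2609.37939.
- van der Vaart, A. and van Zanten, J. H. (2009). Adaptive Bayesian estimation using a Gaussian random field with inverse Gamma bandwidth. *Ann. Statist.* 37.
- Yiu, A., Fong, E., Holmes, C. and Rousseau, J. (2025). Semiparametric posterior corrections. *J. R. Stat. Soc. B.*
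- Zeng, D. and Lin, D. Y. (2006). Efficient estimation of semiparametric transformation models for counting processes. *Biometrika* 93.
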